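# Coexistence of arbitrarily many species in a lattice population model with forest fire epidemics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multi-type moth model of Fredes, Linker and Remenik on $\mathbb Z^d$, with any number of species, fixed epidemic rates and a large but finite dispersal range. When no species is too abundant in equilibrium, which is automatic in sufficiently rich communities, we determine the outcome of competition. The species whose fitness exceeds an explicit threshold survive, the others die out, and the process converges to a unique stationary distribution containing all the survivors. With no such assumption, we show that $m$ species coexist whenever their fitnesses lie in a window of width of order $1/m$, with the optimal leading constant. On random 3-regular graphs we obtain coexistence for a time exponential in the size of the graph.

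## 1. Introduction and main results

When several species compete for a single resource, such as space, the fittest is expected to exclude the rest. Neuhauser [Neu92] proved this for the multi-type contact process with equal death rates. A classical explanation for the diversity seen in nature, due to Janzen and Connell [Jan70, Con71], is that each species has its own enemies, which do most harm when it is crowded.

Fredes, Linker and Remenik [FLR22] studied this mechanism in a multi-type version of the moth model of Durrett and Remenik [DR09]. Their motivation was the coexistence of many species in spatial populations. They treated two species with mean-field dispersal on a random 3-regular graph of size $N$, and found separate sufficient conditions for domination and for coexistence up to a time polynomial in $N$. Here we take up the motivating question: with local dispersal and arbitrarily many competitors, which species survive forever?

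### 1.1. The multi-type moth model on the lattice

Fix $d,m,R\ge1$ and write $Q_r=\{x\in\mathbb Z^d:|x|_\infty\le rR\}$. The multi-type moth model (MMM) is a Markov chain $\eta_t\in\{0,\dots,m\}^{\mathbb Z^d}$, where $0$ means vacant. Species $i$ has parameters $\beta_i>0$ and $\alpha_i\in(0,1)$. Each step has two stages.

*Growth.* An individual of type $i$ at $x$ is replaced by a Poisson$[\beta_i]$ number of offspring, placed independently and uniformly in $x+Q_1$. A site that receives offspring keeps one of them, chosen uniformly.

*Epidemic.* Each site of type $i$ is marked with probability $\alpha_i$, independently. Every nearest-neighbor cluster of a single type that contains a mark is emptied.

The *fitness* of species $i$ is $\phi_i=(1-\alpha_i)\beta_i$. We write
$$\phi_{\max}=\max_i\phi_i,\qquad b=\max_i\beta_i,\qquad \alpha=\min_i\alpha_i,\qquad \Delta=2d,$$
and assume $\phi_{\max}>1$.

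### 1.2. Coexistence and domination for the $m$-type MMM

Let $\mathcal C$ be the cluster of the origin in site percolation with density $q$, given that the origin is occupied. Put
$$G_i(q)=\mathbf E_q\big[(1-\alpha_i)^{|\mathcal C|-1}\big].$$
This function decreases continuously and strictly from $1$ to $0$ on $[0,1]$ (Lemma 2.1). Let $F(\lambda)$ be the largest solution of $F=1-e^{-\lambda F}$ in $[0,1]$.

For $\lambda\ge1$, set $q_i(\lambda)=G_i^{-1}(\lambda/\phi_i)$ if $\phi_i>\lambda$, and $q_i(\lambda)=0$ otherwise. By monotonicity there is a unique $\lambda^*\in(1,\phi_{\max})$ with
$$\sum_i q_i(\lambda^*)=F(\lambda^*).\tag{1.1}$$
Write $q_i^*=q_i(\lambda^*)$ and $u_i^*=\lambda^*q_i^*/\beta_i$. We call the community *balanced* if, whenever $q_i^*>0$,
$$\Big|\log\frac{G_i(q)}{G_i(q_i^*)}\Big|\le\frac{|q-q_i^*|}{q_i^*}\qquad\text{for all }0\le q\le1-e^{-b}.\tag{1.2}$$

For a set $I$ of types, a configuration is *$I$-rich* if infinitely many cubes of some fixed size contain every type in $I$. By Poincaré recurrence, this holds a.s. under any translation invariant law in which all these types are a.s. present.

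**Theorem 1.1.** *Suppose that the community is balanced and that no $\phi_i$ equals $\lambda^*$. Let $I=\{i:\phi_i>\lambda^*\}$. For all large $R$, the MMM has a translation invariant stationary distribution $\mu_R$ with the following properties.*

1. *(Coexistence and domination) $\mu_R$-a.s., each type in $I$ occupies infinitely many sites and no other type is present.*
2. *(Convergence) From every $I$-rich initial configuration, $\eta_t$ converges in distribution to $\mu_R$.*
3. *(Densities) $\mu_R(\eta(0)=i)\to u_i^*$ as $R\to\infty$.*

In particular, $\mu_R$ is the only translation invariant stationary distribution under which all types in $I$ are a.s. present. Balance holds as soon as there are enough good competitors.

**Proposition 1.2.** *The community is balanced if either of the following holds.*

1. *$q_i^*\le\alpha_i/(2\Delta(1+b))$ for all $i$.*
2. *At least $\Delta/\varepsilon_0$ species have fitness at least $(1-\varepsilon_0)\phi_{\max}$, where $\varepsilon_0=\alpha^2/(4\Delta(1+b))$.*

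The next result needs no balance assumption. It applies even when the mean-field dynamics oscillates or is chaotic.

**Theorem 1.3.** *Let $n=\max\{m,\Delta+1\}$ and let $I$ be the set of species with*
$$\phi_i>\phi_{\max}\big(1-\alpha F(\phi_i)/n\big)^{\Delta}.\tag{1.3}$$
*For all large $R$, there is a translation invariant stationary distribution under which each type in $I$ a.s. occupies infinitely many sites.*

Together, the two theorems quantify how much diversity the epidemics can sustain.

**Corollary 1.4.** *Let $\alpha_i=\alpha$ for all $i$ and fix $\phi>1$. In both statements $R$ is large depending on the community.*

1. *Let $c^*=2d\alpha F(\phi)$ and let $m$ be large. If $c<c^*$, any $m$ species with fitnesses in $[\phi(1-c/m),\phi]$ coexist. If $c>c^*$, then $m-1$ species of fitness $\phi$ exclude a species of fitness $\phi(1-c/m)$.*
2. *Let the fitnesses be i.i.d. with a density $\nu$ on $[0,\phi]$ that is continuous and positive at $\phi$. With probability tending to one as $m\to\infty$, Theorem 1.1 applies. The number of survivors satisfies*
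$$|I|/\sqrt m\longrightarrow\sqrt{4d\,\alpha\,\phi\,F(\phi)\,\nu(\phi)}\quad\text{in probability.}$$

Finally, consider the MMM on a uniformly random connected 3-regular graph with $N$ vertices. Offspring are placed uniformly in the ball of radius $r$ around the parent, so $r=\infty$ is the model of [FLR22]. Here $G_i$ is computed on the 3-regular tree and $\Delta=3$.

**Theorem 1.5.** *Let $I$ be as in Theorem 1.1 or Theorem 1.3, under the corresponding hypotheses, and let $\varepsilon>0$. There is $r_0$ such that, for each fixed $r\in[r_0,\infty]$, the following holds for some $c,C>0$ with probability tending to one as $N\to\infty$.*

*If every type in $I$ has initial density at least $\varepsilon$, then all these types are alive at time $e^{cN}$. In the setting of Theorem 1.1 with $r=\infty$, all other types are extinct by time $C\log N$.*

**Remark 1.6.**

(i) The fittest species always satisfies (1.3). For fixed epidemic rates, Theorem 1.5 therefore proves the exponential survival time conjectured in [FLR22, §2.3]. It also gives coexistence with spread-out dispersal, which was left open there, even at bounded range.

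(ii) The proof of Theorem 1.3 uses the limiting map only up to a fixed error. The same $R$ thus works for all nearby parameters, and $m$ species coexist on an open set of parameters at fixed range.

(iii) We do not treat nearest-neighbor dispersal or the weak epidemic regime $\alpha_i\to0$. Durrett and Remenik [DR09] conjectured uniqueness of the nontrivial stationary distribution for one species in the weak regime. Theorem 1.1 is a many-species counterpart for fixed rates, and does not settle their conjecture.

Durrett [Dur09] surveys coexistence in spatial models and notes that convergence theorems are rare. Two hosts can coexist through a pathogen [DL08] (see also [LN06]), and two species can coexist through block fires [CD06]. Convergence is known for a hierarchical two-species model [DM91] and for a symmetric multicolor system [Dur92]. The closest work in discrete time is that of Birkner and Depperschmidt [BD07], who prove complete convergence for one locally regulated species and coexistence for two weakly competing ones; see also [BCČGO24]. For nonspatial models, the limits that fitness differences place on diversity are studied in the ecological literature [BLMV05, CF20]. We know of no earlier lattice result that identifies the survivors among arbitrarily many unequal competitors with a common dispersal kernel and proves convergence.

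The proof has three steps.

1. We construct a concave function of the densities that grows under the limiting map. This reduces an $m$-dimensional non-monotone system to one monotone recursion of the kind studied in [Wei82]. The use of convex Lyapunov functions comes from work on fast stirring [Dur02], and ours is built from the Volterra function [Goh77].
2. A block construction gives survival.
3. We couple two copies site by site until their local densities differ by much less than their fluctuations, and then make them agree on whole blocks in one step. This is in the spirit of one-shot coupling [RR02].

## 2. The limiting dynamical system

### 2.1. Derivation of the limit

Let $\mathcal S=\{u\in\mathbb R_+^m:\sum_iu_i\le1\}$, $S(u)=\sum_i\beta_iu_i$ and $\psi(s)=(1-e^{-s})/s$, with $\psi(0)=1$. Let $K$ be the operator that averages over $x+Q_1$. The local densities are
$$U_{t,i}=K\mathbf 1_{\{\eta_t=i\}},\qquad U_t=(U_{t,1},\dots,U_{t,m}).$$
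Given $\eta_t$, the sites are independent after growth, and $x$ has type $i$ with probability $f_i(U_t(x))$, where
$$f_i(u)=\beta_iu_i\,\psi(S(u))\le1-e^{-b}.$$
The epidemic reduces a constant density $q$ of type $i$ to $g_i(q)=(1-\alpha_i)qG_i(q)$. As in [FLR22], the limiting map $h:\mathcal S\to\mathcal S$ is therefore
$$h_i(u)=g_i(f_i(u))=\phi_i\,u_i\,\psi(S(u))\,G_i(f_i(u)).$$
By (1.1), $S^*:=S(u^*)=\lambda^*F(\lambda^*)$. Hence $\psi(S^*)=1/\lambda^*$, $f(u^*)=q^*$ and $h(u^*)=u^*$.

The following bounds, proved in the appendix, hold on both the lattice and the tree.

**Lemma 2.1.** *For $0\le q<q'\le1$,*
$$(1-q)^\Delta\le G_i(q)\le(1-\alpha_iq)^\Delta,\qquad \alpha_i(1-q)^{\Delta-1}\le\frac{G_i(q)-G_i(q')}{q'-q}\le\frac{\Delta}{\alpha_i}.$$

### 2.2. Approximation result

We call a quantity *negligible* if it is $O(R^{-k})$ for every $k$, uniformly in sites and configurations.

**Proposition 2.2.** *For every $\delta>0$, the probability*
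$$\mathbb P\big(|U_{t+1}(x)-K[h(U_t)](x)|>\delta\,\big|\,\eta_t\big)$$
*is negligible.*

### 2.3. Phase diagram and concave gauges

**Definition 2.3.** A *gauge* for a nonempty set $I$ of types is a continuous concave function $W:\mathcal S\to[0,\infty)$ that is positive exactly when $u_i>0$ for all $i\in I$. A level $\bar w>0$ is *admissible* if, for some $a>1$,
$$W(h(u))\ge\min\{aW(u),\bar w\}\qquad\text{for all }u\in\mathcal S.\tag{2.1}$$

**Proposition 2.4.** *A balanced community has a gauge for $I=\{i:\phi_i>\lambda^*\}$ whose unique maximum is at $u^*$, and for which every $\bar w\in(0,W(u^*))$ is admissible.*

*Proof.* Write $\lambda=\lambda^*$, $F^*=F(\lambda)$ and $\beta u=(\beta_iu_i)_i$. Put
$$E(q)=\sum_{i=1}^m q_i-\sum_{i\in I}q_i^*\log q_i.$$
Fix $u$ with $u_i>0$ for $i\in I$, and let $S=S(u)$ and $q=f(u)$. We show that each stage of the dynamics decreases $E$.

For the growth stage,
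$$E(\beta u/\lambda)-E(q)=S/\lambda-S\psi(S)+F^*\log(\lambda\psi(S))=:D_0(S).$$
For $S>0$ this equals $v(S/\lambda)-v(1-e^{-S})$, where $v(y)=y-F^*\log y$. The function $v$ decreases up to $F^*$ and increases afterwards. If $S\ne S^*$, then $1-e^{-S}$ lies strictly between $S/\lambda$ and $F^*$, so $D_0(S)>0$. Also $D_0(0)=F^*\log\lambda>0$.

For the epidemic stage, $\beta_ih_i(u)/\lambda=q_iy_i$, where $y_i=\phi_iG_i(q_i)/\lambda$. Thus
$$E(q)-E(\beta h(u)/\lambda)=\sum_iD_i(q_i),\qquad D_i(q_i)=q_i(1-y_i)+q_i^*\log y_i.$$
If $i\notin I$, then $D_i(q_i)\ge q_i(1-G_i(q_i))\ge\alpha q_i^2$. If $i\in I$, then $y_i=G_i(q_i)/G_i(q_i^*)$. Put $x=q_i/q_i^*$ and $t=|\log y_i|$, so that $t\le|x-1|$ by (1.2).

- If $0\le x<1$, then $t>0$ and $D_i/q_i^*=t-x(e^t-1)\ge t(1-xe^{1-x})>0$.
- If $x>1$, then $t>0$ and $D_i/q_i^*=x(1-e^{-t})-t>xt/(1+t)-t\ge0$.

Now define
$$V(u)=E(\beta u/\lambda)+\frac\alpha2\sum_{j\notin I}u_j^2 .$$
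The difference $D=V-V\circ h$ extends continuously to $\mathcal S$. Since $h_j(u)\le q_j$,
$$D(u)\ge D_0(S)+\sum_{i\in I}D_i(q_i)+\frac\alpha2\sum_{j\notin I}q_j^2.$$
Hence $D>0$ on $\mathcal S\setminus\{u^*\}$, and $D(u^*)=0$.

The unique minimum of $V$ on $\mathcal S$ is at $u^*$. Its Hessian is diagonal, with entries $q_i^*/u_i^2$ for $i\in I$ and $\alpha$ otherwise. It follows that $\sum_i(\partial_iV)^2/\partial_i^2V$ is bounded, say by $1/\theta$. By Cauchy–Schwarz, $\theta\nabla V\nabla V^{\mathsf T}\le\nabla^2V$. Therefore $W=e^{-\theta V}$, extended by zero, is concave, and it is a gauge.

Finally, $W\circ h=e^{\theta D}W$. On the compact set $\{W\le\bar w\}$, which omits $u^*$, the factor $e^{\theta D}$ is at least some $a>1$. Elsewhere $W\circ h\ge W>\bar w$. This proves (2.1). ∎

Without balance, one can still show that the epidemics keep the total crowding $S$ low enough for a rare species to grow. This is done in the appendix.

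**Proposition 2.5.** *If species $i$ satisfies (1.3), there is a gauge for $\{i\}$ with an admissible level.*

### 2.4. Connection with the particle system

**Theorem 2.6.** *Let $W$ be a gauge for $I$ with admissible level $\bar w$, and let $0<w<\bar w$ and $\varepsilon>0$. For all large $R$, every $I$-rich $\eta_0$ and every $x$,*
$$\liminf_{t\to\infty}\mathbb P\big(W(U_t(x))\ge w\big)\ge1-\varepsilon.$$

## 3. Proof of the approximation result

Consider one step, conditionally on the past, and let $\zeta$ be the configuration after growth. We generate the marks from independent uniform variables, marking a site of type $i$ when its variable is at most $\alpha_i$.

Explore the cluster of $x$ in a fixed breadth-first order. The *depth* $\mathsf d(x)$ is the number of sites visited before a mark is found or the cluster is exhausted; it is $0$ at vacant sites. The fate of $x$ is determined by the types and marks within distance $\mathsf d(x)$ of $x$, and
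$$\mathbb P(\mathsf d(x)\ge k\mid\zeta)\le(1-\alpha)^k.\tag{3.1}$$
Let
$$Y_i(x)=\mathbf 1\{\eta_{t+1}(x)=i,\ \mathsf d(x)\le\ell\}.$$
Both $Y(x)$ and the event $\{\mathsf d(x)\le\ell\}$ are determined within distance $\ell$ of $x$. Letting $\ell\to\infty$ shows that the chain is Feller.

On the lattice we take $\ell=\lceil(\log R)^2\rceil$ from now on. Then $U_{t+1}(x)=KY(x)$ except with negligible probability.

*Proof of Proposition 2.2.* The field $U_t$ varies by $O(\ell/R)$ over distance $\ell$. Comparing with homogeneous percolation gives
$$\mathbb EY(y)=h(U_t(y))+O\big(\ell^{d+1}/R+(1-\alpha)^\ell\big).$$
The variables $Y(y)$, $y\in x+Q_1$, split into $(2\ell+1)^d$ classes, each consisting of independent variables. Apply Hoeffding's inequality to each class. ∎

We will use two couplings of one step of two copies $\eta,\tilde\eta$. In both, the copies share the uniform variables that generate the marks.

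- In the *site coupling*, $\zeta(x)$ and $\tilde\zeta(x)$ are maximally coupled, independently over $x$.
- In the *tile coupling*, $\mathbb Z^d$ is partitioned into cubes of side $R$, called tiles. The restrictions of $\zeta$ and $\tilde\zeta$ to each tile are maximally coupled, independently over tiles.

**Lemma 3.1.** *In the setting of Theorem 1.1, there are a norm $\|\cdot\|$ on $\mathbb R^I$, a constant $\vartheta<1$ and a neighborhood $\mathcal N$ of $u^*$ with the following property. Let $\epsilon\ge R^{-2d/3}$. Suppose that, on $x+Q_2$, the fields $U_t$ and $\tilde U_t$ lie in $\mathcal N$, have no coordinates outside $I$, and satisfy $\|U_t-\tilde U_t\|\le\epsilon$. Then under the site coupling,*
$$\|U_{t+1}(x)-\tilde U_{t+1}(x)\|\le\vartheta\epsilon$$
*except with negligible probability.*

*Proof.* Let $\kappa$ be the diameter of $\mathcal N$, which we take small. For $i\in I$, put $q=f_i(U_t)$ and $\tilde q=f_i(\tilde U_t)$. These fields are bounded away from $0$ and $1$ on $x+Q_2$. For $y\in x+Q_1$,
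$$\mathbb EY_i(y)=\sum_{A\ni y,\ |A|\le\ell}(1-\alpha_i)^{|A|}\prod_{z\in A}q(z)\prod_{z\in\partial A}(1-q(z)),$$
where $A$ ranges over connected sets.

The products are probabilities of disjoint events, and each has at most $(\Delta+1)|A|$ factors. Since $\sup_k k^2(1-\alpha)^k<\infty$, the first two derivatives in $q$, with respect to the supremum norm, are bounded uniformly in $\ell$. The same bounds show that $g_i$ is continuously differentiable on $(0,1)$. Expanding around the constant field $q_i^*$ gives
$$\mathbb E\big[Y_i(y)-\tilde Y_i(y)\big]=\sum_{|v|_\infty\le\ell}k_i(v)\,(q-\tilde q)(y+v)+O(\kappa\epsilon),$$
where $\sum_v|k_i(v)|=O(1)$ and $\sum_vk_i(v)=g_i'(q_i^*)+o(1)$.

A shift by $v$ changes the kernel of $K$ by $O(\ell/R)$ in $\ell^1$. Averaging and linearizing $f$ therefore gives
$$\mathbb E\,K(Y-\tilde Y)(x)=K\big[J(U_t-\tilde U_t)\big](x)+O(\kappa\epsilon)+o(\epsilon),\tag{3.2}$$
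where $J$ is the Jacobian of $h$ at $u^*$ in the coordinates of $I$.

In the relative coordinates $v_i=(u_i-u_i^*)/u_i^*$,
$$(Jv)_i=(1-e_i)\Big(v_i-c\sum_{j\in I}\pi_jv_j\Big),$$
where
$$\pi_j=\frac{q_j^*}{F(\lambda^*)},\qquad c=1-\frac{S^*}{e^{S^*}-1}\in(0,1),\qquad e_i=-\frac{q_i^*G_i'(q_i^*)}{G_i(q_i^*)}.$$
Lemma 2.1 and (1.2) give $0<e_i\le1$. Take the norm of $L^2(\pi)$. The map in the large parentheses is self-adjoint, with eigenvalues in $\{1,1-c\}$. Hence $\|J\|\le\max_i(1-e_i)<1$.

It remains to control the fluctuations. Each $Y(y)-\tilde Y(y)$ is nonzero with probability $O(\ell^d\epsilon)$. By Bernstein's inequality in each of the $(2\ell+1)^d$ classes, $K(Y-\tilde Y)(x)$ is within $\kappa\epsilon$ of its mean except with probability at most
$$C\ell^d\exp\big(-c_\kappa\,\epsilon R^d/\ell^{2d}\big).$$
This is negligible because $\epsilon R^d\ge R^{d/3}$. Choose $\vartheta\in(\|J\|,1)$ and then $\kappa$ small. ∎

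## 4. Proof of the main results

Fix $W,a,\bar w,w$ as in Theorem 2.6. Let $s>0$ be the smaller of $w$ and
$$\min\{W(u):u_i\ge1/(2m)\text{ for all }i\in I\}.$$

### 4.1. Preliminaries

**Lemma 4.1.** *There are $T_0$ and $\delta>0$, independent of $R\ge2$, with the following property. Let $T\ge T_0$. Suppose that $W(U_0)\ge s$ on $Q_1$, and that $|U_{t+1}-K[h(U_t)]|\le\delta$ on $Q_{5T}$ for all $t<T$. Then $W(U_t)\ge w$ on $Q_{\lfloor t/T_0\rfloor+1}$ for $T_0\le t\le T$.*

*Proof.* Let $\Psi v=K\min\{av,\bar w\}$. This operator is monotone and $a$-Lipschitz. Concavity of $W$ and (2.1) give, on $Q_{5T}$,
$$W(U_{t+1})\ge\Psi\big(W(U_t)\big)-\delta',\tag{4.1}$$
where $\delta'\to0$ as $\delta\to0$.

We claim that, for some $T_0$,
$$\Psi^t(s\mathbf 1_{Q_1})\ge\bar w\quad\text{on }Q_2\quad\text{for all }t\ge T_0.\tag{4.2}$$
Each coordinate of the random walk with kernel $K$ has a symmetric unimodal law. By Chebyshev's inequality, the walk is therefore in $Q_1$ after $k$ steps with probability at least $ck^{-d/2}$. Also $K\mathbf 1_{Q_r}\ge c\mathbf 1_{Q_{r+1/2}}$ for $r\ge1$. Hence $K^{k+6}\mathbf 1_{Q_1}\ge c'k^{-d/2}$ on $Q_3$, with constants depending only on $d$.

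Choose $k_0$ with $a^{k_0}K^{k_0}\mathbf 1_{Q_1}\ge2$ on $Q_3$, and put $s_0=a^{-k_0}\bar w$. When $\sigma\le s_0$, the truncation in $\Psi$ is inactive for $k_0$ steps from $\sigma\mathbf 1_{Q_1}$. By monotonicity and translation invariance,
$$\Psi^{k_0}(\sigma\mathbf 1_{Q_r})\ge2\sigma\mathbf 1_{Q_{r+2}}\qquad(r\ge1).$$
Thus $\Psi^{jk_0}(s\mathbf 1_{Q_1})\ge s_0\mathbf 1_{Q_{2j+1}}$ for large $j$. A further $k\in[k_0,2k_0)$ steps give the value $\bar w$ on $Q_{2j+1-k}$. This proves (4.2).

Choose $\delta$ so that $2T_0a^{2T_0}\delta'\le\bar w-w$. Then (4.1) and (4.2) give $W(U_t)\ge w$ on $Q_2$ for $T_0\le t\le\min\{2T_0,T\}$. Since $w\ge s$, we can restart at each multiple of $T_0$ from every translate of $Q_1$ reached so far. This proves the lemma. ∎

Set
$$L=\lceil M\log R\rceil,\qquad T=7LT_0+2L+1,$$
where $M$ is a large constant chosen below.

**Lemma 4.2.** *Let $R\ge m$ and let $\eta_0$ be $I$-rich. For every sufficiently large $t_0$, almost surely there are infinitely many $z\in\mathbb Z^d$ with $W(U_{t_0})\ge s$ on $LRz+Q_1$.*

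*Proof.* Let $\Pi:\mathbb Z^d\to I$ cycle through $I$ along the first coordinate. Choose infinitely many well separated cubes $\Lambda$ of a common size, each containing every type of $I$ at time $0$ and a set of the form $LRz+Q_2$. Call a step *tidy* in $\Lambda$ if:

- after growth, each $x\in\Lambda$ has type $\Pi(x)$ whenever an individual of that type was in $x+Q_1$;
- all other sites in or adjacent to $\Lambda$ are vacant after growth;
- no site of $\Lambda$ is marked.

Given the past, these events are independent for different cubes, with probabilities bounded below. So in infinitely many cubes the first $t_0$ steps are all tidy.

Each color class of $\Pi$ in $\Lambda$ is reached in the first step and is connected by jumps of length at most $R$. If $t_0\ge|\Lambda|$, the configuration in such a cube is therefore $\Pi$. Then $U_{t_0,i}\ge1/(2m)$ on $LRz+Q_1$ for all $i\in I$. ∎

We also need two facts on oriented percolation, proved in the appendix. Let the sites of $\mathbb Z^d\times\mathbb Z$ be open independently with probability $p$. Say that $(z,k)$ is *wet from $A\subset\mathbb Z^d$* if there are $z_0\in A,z_1,\dots,z_k=z$ with $|z_j-z_{j-1}|_\infty\le1$ and $(z_j,j)$ open for $1\le j\le k$.

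Let $\tau(z,k)$ be the least $j\ge1$ for which no open oriented path of $j$ sites, with spatial steps $\pm1$ in the first coordinate only, ends at $(z,k)$. The event $\{\tau(z,k)=j\}$ depends only on the levels $k-j+1,\dots,k$.

**Lemma 4.3.** *For every $\chi>0$, the following hold when $p$ is close enough to one.*

1. *$\mathbb P(\tau(z,k)=j)\le\chi^j$ for all finite $j$.*
2. *For every infinite $A$ and every $z$, almost surely, for all large $k$, if $\tau(z,k)=\infty$ then $(z,k)$ is wet from $A$.*

### 4.2. The block construction

Start two copies from $I$-rich configurations. Run them independently up to a time $t_0$ given by Lemma 4.2, and call this time $0$. From then on, use the tile coupling for steps ending at multiples of $T$, and the site coupling for all other steps.

A copy is *seeded* at $(z,k)$ if $W(U_{kT})\ge s$ on $LRz+Q_1$. It is *ready* at $(z,k)$ if it is seeded at some $(z',k-1)$ with $|z'-z|_\infty\le1$. Measuring space from $LRz$ and time from $(k-1)T$, we call $(z,k)$ *open* if the following hold.

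- **(O1)** For $1\le t\le T$, in the step ending at time $t$, all sites of $Q_{7L+3(T-t)}$ have depth at most $\ell$ in both copies.
- **(O2)** Each ready copy has $W(U_t)\ge w$ on $Q_{6L}$ for $7LT_0\le t\le T$.
- **(O3)** If both copies are ready, then $\eta_T=\tilde\eta_T$ on $Q_L$.

Condition (O3) is imposed only in the setting of Theorem 1.1. There we take $W$ from Proposition 2.4, and take $w$ so close to $W(u^*)$ that $\{W\ge w\}\subset\mathcal N$. We also shrink $\mathcal N$ so that, for some $\gamma<1$,
$$\phi_j\psi(S(u))\le\gamma\qquad\text{for all }u\in\mathcal N,\ j\notin I.\tag{4.3}$$
This is possible because $\psi(S^*)=1/\lambda^*$ and $\phi_j<\lambda^*$.

**Lemma 4.4.** *If $M$ is large, the conditional probability that $(z,k)$ is open, given the past up to time $(k-1)T$, tends to one uniformly as $R\to\infty$.*

*Proof.* Only polynomially many space-time points are involved. By (3.1), Proposition 2.2 and Lemma 4.1, conditions (O1) and (O2) fail with negligible probability.

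Suppose that both copies are ready, and put $t_1=7LT_0$. We prove (O3) in three stages.

*Removing the other types.* For $j\notin I$,
$$\mathbb P(\eta_{t+1}(y)=j\mid\eta_t)\le\phi_j\psi(S(U_t(y)))\,U_{t,j}(y).$$
By (O2) and (4.3), for $t_1\le t<T$ we have $\mathbb EU_{t+1,j}\le\gamma K\mathbb EU_{t,j}$ on $Q_{6L-1}$, up to a negligible error. Iterating $L$ times gives $\mathbb EU_{t,j}\le\gamma^L$ on $Q_{5L}$ for $t_1+L\le t\le T$, again up to a negligible error.

Choose $M$ so that $\gamma^L\le R^{-3d}$. A nonzero value of $U_{t,j}$ is at least $(2R+1)^{-d}$. Markov's inequality and a union bound show that, with probability $1-o(1)$, all these coordinates vanish on $Q_{5L}$ throughout this time interval, in both copies.

*Contraction.* Apply Lemma 3.1 at each of the $L$ steps from time $t_1+L$ to time $T-1$. In the $j$-th application take $\epsilon=\max\{C\vartheta^{j-1},R^{-2d/3}\}$, and shrink the region from $Q_r$ to $Q_{r-2}$. If $M$ is large, then with probability $1-o(1)$,
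$$\|U_{T-1}-\tilde U_{T-1}\|\le R^{-2d/3}\quad\text{on }Q_{3L}.$$

*Coalescence.* On this event, at each site of $Q_{3L}$, the laws of $\zeta$ and $\tilde\zeta$ in the last step are supported on $I\cup\{0\}$. Their atoms are bounded below and differ by $O(R^{-2d/3})$. The relative entropy of the two product laws on a tile is thus $O(R^d\cdot R^{-4d/3})$. By Pinsker's inequality, the tile coupling fails with probability $O(R^{-d/6})$.

Only $O(L^d)$ tiles meet $Q_{2L}$, so with probability $1-o(1)$ it succeeds on all of them. Since the marks are shared, (O1) now gives (O3). ∎

Realize each step using independent random variables attached to sites and tiles. The configurations on $Q_{r+3}$ and the variables attached to that region determine whether all depths in $Q_r$ are at most $\ell$. When they are, these data also determine the next configurations on $Q_r$. By induction on $t$, given the past, openness of $(z,k)$ depends only on variables within distance $O(TR)$ of $LRz$. Since $T/L$ is bounded, the open sites on level $k$ form a conditionally finitely dependent field, with range independent of $R$.

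By [LSS97], a field with a fixed range of dependence and marginals close enough to one dominates independent percolation with any prescribed $p<1$. We apply this level by level, conditionally on the past. For large $R$, the open sites then contain an i.i.d. field of density $p$ that is independent of the configurations at time $0$. Extend this field independently to the nonpositive levels. Wetness and $\tau$ will refer to it.

Let $A$ and $\tilde A$ be the infinite sets of $z$ at which the two copies are seeded on level $0$. Induction using (O2) gives, for $k\ge1$:

- if $(z,k)$ is wet from $A$, then $W(U_{kT})\ge w$ on $LRz+Q_{6L}$;
- under (O3), if $(z,k)$ is wet from both $A$ and $\tilde A$, then $\eta_{kT}=\tilde\eta_{kT}$ on $LRz+Q_L$.

### 4.3. Proof of Theorems 2.6 and 1.3

By Lemma 4.3 and the first implication above,
$$\liminf_{k\to\infty}\mathbb P\big(W(U_{kT}(x))\ge w\big)\ge1-\frac{\chi}{1-\chi}.$$
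The starting time $t_0$ can be chosen in any residue class modulo $T$. Taking $\chi$ small proves Theorem 2.6.

For Theorem 1.3, start from a product measure that gives positive density to exactly the types in $I$. By the Feller property, a subsequential limit $\mu$ of the Cesàro averages is stationary, and it is translation invariant. Apply Theorem 2.6 to each gauge from Proposition 2.5, with $\varepsilon=1/(2m)$. It follows that
$$\mathcal E=\{\text{all types in }I\text{ are present}\}$$
has positive $\mu$-probability.

The complement of $\mathcal E$ is absorbing, so stationarity implies that $\mathcal E$ is $\mu$-a.s. absorbing too. Hence $\mu(\cdot\mid\mathcal E)$ is stationary and translation invariant. Under this law, every type in $I$ a.s. occupies infinitely many sites. ∎

### 4.4. Proof of Theorem 1.1

The same construction, with the gauge from Proposition 2.4, gives a measure $\mu_R$ satisfying part 1. For part 2, it suffices to prove that in the coupling of Section 4.2,
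$$\mathbb P\big(\eta_{kT}(x)\ne\tilde\eta_{kT}(x)\big)\longrightarrow0\qquad\text{for every }x.\tag{4.4}$$
Indeed, we can then draw the second initial configuration from $\mu_R$, which is a.s. $I$-rich, and let $t_0$ run through the residue classes modulo $T$.

Suppose that the copies disagree at a site $y$ at time $t+1$. Then $\zeta$ and $\tilde\zeta$ differ within distance $\mathsf d(y)$ of $y$, where depth refers to the first copy. Under either coupling, $\eta_t$ and $\tilde\eta_t$ must therefore differ within distance $\mathsf d(y)+2R$ of $y$.

Fix $n$. A disagreement at $(x,kT)$ can thus be traced back along a path of disagreements for $nT$ steps. Record the tiles that this path visits, identifying tiles with points of $\mathbb Z^d$.

A jump of length $j\ge4$ between tiles requires a site of depth at least $(j-3)R$ in the later tile. By (3.1), this has conditional probability at most $R^d(1-\alpha)^{(j-3)R}$, which is at most $e^{-2j}$ for large $R$. These bounds multiply over distinct times. Weight each possible tile path by the exponential of its total length. The expected total weight is then at most $C_0^{nT}$, where
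$$C_0=\sum_{|y|_\infty\le3}e^{|y|_\infty}+\sum_{|y|_\infty\ge4}e^{-|y|_\infty}.$$
So, except with probability $e^{-nT}$, every such path has length at most $(1+\log C_0)nT$.

For $k-n<j\le k$, let $LRz_j$ be a point of $LR\mathbb Z^d$ closest to the path at time $jT$, with a fixed rule for ties. Since $T/L$ is bounded, $\sum_j|z_j-z_{j-1}|_\infty\le C_1n$. There are at most $C_2^n$ such sequences, where $C_1$ and $C_2$ depend only on $d$ and $T_0$.

No $(z_j,j)$ is wet from both $A$ and $\tilde A$. For fixed $n$, the $z_j$ lie in a fixed finite set. By Lemma 4.3(2), outside an event whose probability tends to zero as $k\to\infty$, all $n$ values $\tau(z_j,j)$ are therefore finite.

Fix one sequence $(z_j)$ with this property. Put $j_1=\tau(z_k,k)$, then $j_2=\tau(z_{k-j_1},k-j_1)$, and continue until the sum $H=j_1+j_2+\cdots$ is at least $n$. Given the values $j_1,j_2,\dots$, these events involve disjoint sets of levels. Their joint probability is at most $\chi^H$, and there are at most $2^H$ compositions of $H$. Consequently,
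$$\limsup_{k\to\infty}\mathbb P\big(\eta_{kT}(x)\ne\tilde\eta_{kT}(x)\big)\le e^{-nT}+C_2^n\sum_{H\ge n}(2\chi)^H.$$
Choose $\chi\le1/(4C_2)$, which only requires $R$ to be large, and let $n\to\infty$. This proves (4.4).

For part 3, apply Theorem 2.6 with $w$ arbitrarily close to $W(u^*)$. Under $\mu_R$, the local density $U(0)$ then tends to $u^*$ in probability as $R\to\infty$. Its $i$-th coordinate has mean $\mu_R(\eta(0)=i)$. ∎

### 4.5. Proof of Theorem 1.5

Let $\rho_t$ be the vector of global densities. The number of type $i$ offspring arriving at $x$ is Poisson with mean $\beta_iU_{t,i}(x)$, where now
$$U_{t,i}(x)=\sum_{y\in B(x,r)}\frac{\mathbf 1\{\eta_t(y)=i\}}{|B(y,r)|}.$$
If $r=\infty$, then $U_t\equiv\rho_t$.

For finite $r$, let $A_k$ be the matrix counting non-backtracking walks of length $k$, and put $P_r=(3\cdot2^r-2)^{-1}\sum_{k\le r}A_k$. We have $U_{t,i}(x)=P_r\mathbf 1_{\{\eta_t=i\}}(x)$ whenever $B(x,2r)$ is a tree. With probability tending to one, this holds for all but $o(N)$ vertices.

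By Chebyshev's formula, $A_k$ is a polynomial in the adjacency matrix that is bounded by $2(k+1)2^{k/2}$ on $[-2\sqrt2,2\sqrt2]$. Friedman's theorem [Fri08] states that, with probability tending to one, all nontrivial adjacency eigenvalues have modulus at most $2\sqrt2+o(1)$. Thus $P_r$ has norm at most $\kappa=Cr2^{-r/2}$ on mean-zero functions. For every configuration, it follows that $|U_t(x)-\rho_t|\le\sqrt\kappa$ outside a fraction $O(\kappa)+o(1)$ of the vertices.

Fix $\delta>0$. Choose a constant $\ell$ with $(1-\alpha)^\ell$ small, and then $r_0$ large. Comparing with percolation on the tree, the average of $Y$ has conditional mean within $\delta/4$ of $h(\rho_t)$. The average of $\mathbf 1\{\mathsf d>\ell\}$ has mean at most $\delta/4$.

Changing one site's type or mark changes these averages by $O_\ell(1/N)$. On the graphs just described, the bounded differences inequality therefore gives
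$$\mathbb P\big(|\rho_{t+1}-h(\rho_t)|_\infty>\delta\mid\eta_t\big)\le Ce^{-2cN}.$$
With probability tending to one, no such deviation occurs up to time $e^{cN}$.

Take a gauge from Proposition 2.4, or each of those from Proposition 2.5. Initially $W(\rho_0)$ is bounded below in terms of $\varepsilon$. If $\delta$ is small, (2.1) gives inductively
$$W(\rho_{t+1})\ge\min\Big\{\frac{1+a}2W(\rho_t),\,w\Big\}.$$
So $W(\rho_t)\ge w$ from a bounded time $t_1$ until time $e^{cN}$, which proves survival.

In the setting of Theorem 1.1 with $r=\infty$, choose $w$ so that (4.3) holds on $\{W\ge w\}$. On this set, the conditional expected number of individuals of a type $j\notin I$ contracts by $\gamma$ at each step. Type $j$ is thus alive at time $t_1+t\le e^{cN}$ with probability at most $N\gamma^t+o(1)$. ∎

## Appendix A. Technical proofs

*Proof of Lemma 2.1.* The origin is isolated with probability $(1-q)^\Delta$, and $\mathcal C$ contains all its occupied neighbors. This gives the first two bounds.

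Couple the densities $q<q'$ monotonically. With probability at least $(q'-q)(1-q)^{\Delta-1}$, the origin is isolated at density $q$ but not at density $q'$. This gives the third bound.

For the last, $G_i(q)$ is the probability that $\mathcal C\setminus\{0\}$ has no mark. Explore $\mathcal C$ until a mark is found. On average at most $1/\alpha_i$ sites have their neighbors examined. The outcomes at $q$ and $q'$ can differ only if an examined site changes state, which has probability at most $(\Delta/\alpha_i)(q'-q)$. ∎

*Proof of Proposition 1.2.* (1) Since $b>1$, we have $q_i^*\le1/(4\Delta)$. On $[0,1/(2\Delta)]$ we have $G_i\ge1/2$, so $\log G_i$ is $2\Delta/\alpha_i$-Lipschitz there. This gives (1.2) on that interval. For $1/(2\Delta)<q\le1-e^{-b}$, the left side of (1.2) is at most
$$-\Delta\log(1-q)\le\Delta(1+b)q\le2\Delta(1+b)(q-q_i^*),$$
which gives (1.2) again.

(2) If condition (1) fails for some $i$, then
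$$\lambda^*=\phi_iG_i(q_i^*)\le\phi_{\max}(1-\alpha q_i^*)\le(1-2\varepsilon_0)\phi_{\max}.$$
Every $j$ with $\phi_j\ge(1-\varepsilon_0)\phi_{\max}$ then has $G_j(q_j^*)\le1-\varepsilon_0$, and hence $q_j^*\ge\varepsilon_0/\Delta$. Since $\sum_jq_j^*<1$, there are fewer than $\Delta/\varepsilon_0$ such species. ∎

*Proof of Proposition 2.5.* The function $k(q)=q(1-\alpha q)^\Delta$ is increasing and concave up to $q^\circ=1/(\alpha(\Delta+1))$, and decreasing on the rest of $[0,1]$. So $k(\min\{q,q^\circ\})$ is a concave majorant of $k$.

Write $S=S(u)$. Then $\sum_jf_j(u)=1-e^{-S}$, and $1/n\le q^\circ$. Lemma 2.1 and Jensen's inequality, after padding with zeros to $n$ terms, give
$$S(h(u))\le H(S):=\phi_{\max}(1-e^{-S})\Big(1-\frac{\alpha(1-e^{-S})}n\Big)^\Delta .$$
The function $H$ is bounded and nondecreasing.

Condition (1.3) forces $\phi_i>1$. Let $S_1=\phi_iF(\phi_i)$, so that $\phi_i\psi(S_1)=1$. For $S\ge S_1$, (1.3) gives
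$$H(S)<\phi_i(1-e^{-S})\le S.$$
By continuity, there are $S_0\in(0,S_1)$ and $c\in(0,b]$ such that $H(S)\le S-c$ for all $S\ge S_0$.

Let $X(u)=(S(u)-S_0)_+\in[0,b]$. Then $X\circ h\le(X-c)_+\le(1-c/b)X$. With $B=b+1$, this yields
$$\frac{B-X\circ h}{B-X}\ge1+\frac{cX}{bB}\ge\exp\Big(\frac{cX}{2bB}\Big).$$
Since $(\log\psi)'\ge-1$, we also have $\phi_i\psi(S)\ge e^{c_1-X}$, where $c_1=\log(\phi_i\psi(S_0))>0$.

Choose $\theta\in(0,1)$ with $(1-\theta)c/(2bB)\ge\theta$, and set
$$W(u)=u_i^\theta\,(B-X(u))^{1-\theta}.$$
This is a weighted geometric mean of nonnegative concave functions, so it is a gauge for $\{i\}$. For some $\delta_1>0$, the condition $u_i\le\delta_1$ implies $G_i(f_i(u))\ge e^{-c_1/2}$. In that case the two estimates above give $W(h(u))\ge e^{\theta c_1/2}W(u)$. On the compact set $\{u_i\ge\delta_1\}$, the function $W\circ h$ is bounded below by some $\bar w>0$. This proves (2.1). ∎

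*Proof of Lemma 4.3.* We use two standard consequences of the contour argument for planar oriented site percolation with $p$ close to one [Dur84, §§3 and 10; Dur95, Appendix].

First, a finite cluster with $j-1$ levels is enclosed by a contour of length $k\ge j$. There are at most $C^k$ such contours, and each forces at least $ck$ closed sites. Summing over $k$ gives (1).

Second, a forward cluster is infinite with probability at least $1/2$, and on that event its left and right edges a.s. tend to $-\infty$ and $+\infty$.

For (2), each line parallel to a coordinate axis carries two copies of planar oriented percolation, one for each space-time parity. Call such a copy *active* if it contains a wet site whose forward cluster within the copy is infinite.

In an active copy, fix $z$ on the line. For large $k$ of the right parity, $z$ lies between the two edges of that cluster. Any infinite open backward path from $(z,k)$ within the copy then meets a path leading to one of the edges, so $(z,k)$ is wet. By the ergodic theorem, $z$ is wet infinitely often.

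Whenever $(z,k)$ is wet, each copy on each line through $z$ has conditional probability at least $1/4$ of being active, given the levels up to $k$. (Use one vertical step to change parity.) By Lévy's zero-one law, if $z$ is wet infinitely often, then all these copies are a.s. active.

Since $A$ is infinite and the field is spatially mixing, some copy is a.s. active. Moving along coordinate lines, we conclude that all copies are a.s. active. This proves (2). ∎

*Proof of Corollary 1.4.* Considering clusters of sizes one and two gives $G(q)=1-2d\alpha q+O(q^2)$.

(1) The first claim follows by expanding (1.3). For the second, the threshold of the $m-1$ equal species solves $\lambda=\phi\,G(F(\lambda)/(m-1))$. Hence $\lambda=\phi(1-(c^*+o(1))/m)$. Adding a species of lower fitness than $\lambda$ does not change the threshold. Proposition 1.2(2) and Theorem 1.1 then apply for large $m$.

(2) Proposition 1.2(2) applies with probability tending to one. If $\phi_i=\lambda^*$, then $\phi_i$ equals the threshold of the other species, which has probability zero by independence. For $\lambda=\phi-x/\sqrt m$ with $x>0$ fixed, Chebyshev's inequality gives
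$$\frac{\#\{i:\phi_i>\lambda\}}{\sqrt m}\to\nu(\phi)x,\qquad \sum_iq_i(\lambda)\to\frac{\nu(\phi)x^2}{4d\alpha\phi}$$
in probability. By (1.1) and monotonicity, $\sqrt m\,(\phi-\lambda^*)$ tends in probability to $\sqrt{4d\alpha\phi F(\phi)/\nu(\phi)}$. The claim follows. ∎
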